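\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\subjclass[2020]{Primary 14M22; Secondary 14B05, 14E15, 14E30}
\keywords{rationally connected varieties, klt singularities, simple normal crossing fibres}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{step}{Step}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\MO}{\mathcal{O}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\red}{{\operatorname{red}}}
\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator{\Bl}{Bl}

\title[Fibres without rationally connected components]
{Simple normal crossing fibres without rationally connected components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

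\begin{abstract}
Koll\'ar asked whether a simple normal crossing fibre of a rationally connected fibration over a curve has a rationally connected component, and Brown and Foster proved that it does.
We show that this fails over bases of every dimension at least two.
We also prove that the analogous statement for resolutions of klt singularities holds in dimension $n$ if and only if $n \leq 3$.
In every dimension $n \geq 4$, it fails both for an isolated singularity of klt type, which answers a question of Burke, and for a factorial canonical complete intersection.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Rational connectedness is not preserved under degeneration: a del Pezzo surface can degenerate to a cone over an elliptic curve.
In this example a rational component reappears when the vertex is blown up, so one expects better behaviour from fibres with simple normal crossings.
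Let $f:Y \to X$ be a projective surjective morphism of complex varieties, with $Y$ smooth, and let $x \in X$ be a closed point such that $E:=f^{-1}(x)_{\red}$ is a simple normal crossing divisor.
It is known that $E$ has a rationally connected irreducible component in each of the following cases.
\begin{enumerate}
\item[(I)] $X$ is a smooth curve and a general fibre of $f$ is rationally connected.
\item[(II)] $X$ is $\Q$-factorial and klt, and $f$ is an isomorphism over $X \setminus \{x\}$.
\item[(III)] $X$ is of klt type and $f$ is a suitably chosen resolution.
\end{enumerate}
Case (I) was a question of Koll\'ar \cite[Question 16]{Kol07}.
It was settled by Hogadi--Xu \cite{HX09} for $\dim Y \leq 4$ and by Brown--Foster \cite{BF19} in general.
Case (II) follows from the construction of Koll\'ar components (cf.\ Proposition \ref{p-Qfac}).
Case (III) is contained in a recent theorem of Burke \cite{Bur26}, who refines the work of de Fernex--Koll\'ar--Xu \cite{dFKX17} and also matches the remaining strata of $E$ in pairs with birational maximal rationally connected quotients.

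Two problems are left open by these results.
The first is whether the base in (I) may have higher dimension.
The second, raised in \cite[Introduction]{Bur26} for $X$ not $\Q$-factorial, is whether (III) holds for every resolution whose fibre is a simple normal crossing divisor.
The usual invariants of the fibre give no obstruction: in both situations $E$ is rationally chain connected and its dual complex is contractible (\cite{HM07}, \cite{dFKX17}, \cite{Bur26}).

We answer both problems in the negative.
For the first one, a surface as the base is already enough.

\begin{thm}[$=$ Theorem \ref{t-fib}]\label{intro-fib}
Let $b \geq 2$ and $r \geq 2$ be integers.
Then there exist a smooth projective variety $Y$ of dimension $b+r$, a surjective morphism $f:Y \to \PP^b$ whose general fibres are rational, and a closed point $x \in \PP^b$ such that $f^{-1}(x)_{\red}$ is a simple normal crossing divisor each of whose irreducible components surjects onto an elliptic curve.
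\end{thm}

For the second one, we show that neither of the two hypotheses ``$\Q$-factorial'' and ``isomorphism over $X \setminus \{x\}$'' can be removed from (II).

\begin{thm}[$=$ Theorem \ref{t-isolated} and Theorem \ref{t-factorial}]\label{intro-sing}
Let $n \geq 4$.
Then there exist an $n$-dimensional affine variety $X$ of klt type, a closed point $x \in X$, and a resolution $f:Y \to X$ such that $f^{-1}(x)_{\red}$ is a simple normal crossing divisor each of whose irreducible components surjects onto an elliptic curve.
Moreover, we may impose either one of the following conditions.
\begin{enumerate}
\item $f$ is an isomorphism over $X \setminus \{x\}$.
\item $X$ is a factorial complete intersection with canonical singularities, and $f$ is an isomorphism over the smooth locus of $X$.
If $n \geq 5$, then also $\Ex(f)$ is a simple normal crossing divisor.
\end{enumerate}
\end{thm}

\noindent
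Part (1) answers Burke's question.
The introduction of \cite{Bur26} also states that, for $\Q$-factorial $X$ of klt type, a rationally connected component exists for every resolution whose fibre is a simple normal crossing divisor.
Part (2) shows that this statement needs an additional hypothesis, such as the one in (II).

The bound on the dimension in Theorem \ref{intro-sing} is optimal.

\begin{thm}[$=$ Theorem \ref{t-dim3}]\label{intro-dim3}
Let $X$ be a variety of klt type with $\dim X \leq 3$, let $x \in X$ be a closed point, and let $f:Y \to X$ be a resolution such that $f^{-1}(x)_{\red}$ is a simple normal crossing divisor.
Then $f^{-1}(x)_{\red}$ has a rational irreducible component.
\end{thm}

Two related questions are not decided here.
We do not know whether $X$ can be smooth in Theorem \ref{intro-sing}.
Also, the dual complex of the fibres in Theorem \ref{intro-fib} and Theorem \ref{intro-sing} is a $2$-simplex, so our examples say nothing on whether such dual complexes are always collapsible.

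\subsection{Description of the proof}

Let $Z \subset \PP^4$ be the cone over an elliptic quartic curve $C \subset \PP^3$.
The construction has two parts.
\begin{enumerate}
\item[(A)] Given any smooth variety $W$ containing $Z$, we turn $Z$ into a simple normal crossing divisor without creating a rationally connected component (Section \ref{s-cone}).
\item[(B)] We realise $Z$ as a fibre of three kinds of contractions of smooth varieties (Section \ref{s-examples}).
\end{enumerate}

(A)
The usual first step is to blow up the vertex of $Z$, which creates a rational component.
We blow up instead an elliptic quintic curve $\Gamma \subset Z$ through the vertex.
The projective space over the vertex is then only a fibre of an exceptional divisor over $\Gamma$.
This blowup still resolves $Z$, because the projection of $C$ from one of its points is an isomorphism onto a plane cubic.
Two more blowups, along an elliptic curve and along an elliptic ruled surface, produce simple normal crossings.

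(B)
If $q_1$ and $q_2$ are the quadrics defining $C$ and $w$ is the fifth coordinate of $\PP^4$, then we define $W$ by the equations $q_i=u_iw^{2+a_i}$ in the total space of a sum of line bundles $\MO(-a_j)$.
According to the choice of the integers $a_j$, the variety $W$ has a del Pezzo fibration, a small contraction, or a crepant divisorial contraction, each with $Z$ as a fibre.

The cone over an elliptic curve is the standard example of a rationally chain connected variety which is not rationally connected, and the description of $Z$ by an elliptic quintic is classical.
Our contribution is the choice of the centres in (A).

\section{Preliminaries}

\subsection{Notation}\label{ss-notation}

\begin{itemize}
\item We work over $\CC$. A \emph{variety} is an integral quasi-projective scheme. For the singularities of pairs, we follow \cite{KM98}.

\item A normal variety $X$ is \emph{of klt type} if $(X, \Delta)$ is klt for some effective $\Q$-divisor $\Delta$.

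\item A \emph{resolution} of $X$ is a projective birational morphism $f:Y \to X$ from a smooth variety. Its exceptional locus is denoted by $\Ex(f)$.

\item We abbreviate simple normal crossing to \emph{snc}.
A smooth closed subvariety $S$ \emph{has simple normal crossings with} an snc divisor $D$ if, around each point, there are local coordinates such that $S$ and every component of $D$ through the point are defined by some of the coordinates.
In this case, on the blowup along $S$, the union of the exceptional divisor and the inverse image of $D$ is an snc divisor.

\item A projective scheme is \emph{rationally chain connected} if any two of its closed points can be joined by a connected chain of rational curves.

\item A variety which surjects onto an elliptic curve is not rationally connected, since every rational curve on it lies in a fibre.
\end{itemize}

Throughout the paper, we fix the quadratic forms
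\[
q_1:=y_0^2+y_1^2+y_2^2+y_3^2, \qquad q_2:=y_0^2+2y_1^2+3y_2^2+4y_3^2.
\]
They define two smooth quadrics in $\PP^3$ which meet transversally along an elliptic curve $C$.
Set $H:=\MO_{\PP^3}(1)|_C$. It has degree four, and $y_0, \ldots, y_3$ form a basis of $H^0(C, H)$.
We use homogeneous coordinates $[y_0:y_1:y_2:y_3:w]$ on $\PP^4$ and set
\[
Z:=\{q_1=q_2=0\} \subset \PP^4, \qquad o:=[0:0:0:0:1].
\]
The ideal $(q_1, q_2)$ is prime, and the surface $Z$ is smooth outside its vertex $o$.

\subsection{Results on klt singularities}

We need the following theorem of Hacon--M\textsuperscript{c}Kernan for the proof of Theorem \ref{intro-dim3}.

\begin{thm}\label{t-HM}
Let $X$ be a variety of klt type and let $f:Y \to X$ be a resolution.
Then every fibre of $f$ is rationally chain connected.
\end{thm}

\begin{proof}
See \cite[Corollary 1.5]{HM07}.
\end{proof}

For comparison with Theorem \ref{intro-sing}, we recall why (II) holds.
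The argument is the usual construction of a Koll\'ar component (cf.\ \cite{Kol07}, \cite{HX09}, \cite[Lemma 1]{Xu14}), and the result is not used later.

\begin{prop}\label{p-Qfac}
Let $X$ be a $\Q$-factorial klt variety with $\dim X \geq 2$, and let $f:Y \to X$ be a resolution which is an isomorphism over $X \setminus \{x\}$.
If $f^{-1}(x)_{\red}=\sum_i E_i$ is an snc divisor, then some $E_i$ is rationally connected.
\end{prop}

\begin{proof}
We may assume that $X$ is affine.
Let $a_i>0$ be the log discrepancy of $E_i$ with respect to $X$.
By \cite[Lemma 2.62]{KM98}, there are positive rational numbers $e_i$ such that $-\sum e_iE_i$ is ample.
After perturbing them, we may assume that $\lambda:=\min_i a_i/e_i$ is attained only at $i=0$.
Take a general effective $\Q$-divisor $A \sim_{\Q} -\lambda\sum e_iE_i$ with coefficients less than one, and set $\Delta:=f_*A$.
Then
\[
f^*(K_X+\Delta)=K_Y+A+\sum_i (1-a_i+\lambda e_i)E_i,
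\]
so $(X, \Delta)$ is log canonical and $E_0$ is its only log canonical place.
Apply \cite[Corollary 1.4.3]{BCHM10} to the klt pair $(X, (1-\epsilon)\Delta)$ for $0<\epsilon \ll 1$.
We obtain a projective birational morphism $X' \to X$ from a $\Q$-factorial variety whose only exceptional divisor $S$ is the birational transform of $E_0$.
The pair $(X', S)$ is plt, and $-(K_{X'}+S) \equiv_X -a_0S$ is ample over $X$ by \cite[Lemma 2.62]{KM98}.
By adjunction, $S$ underlies a klt log Fano pair. Hence it is rationally connected by \cite{Zha06}.
\end{proof}

\section{An embedded resolution of the elliptic quartic cone}\label{s-cone}

The goal of this section is Proposition \ref{p-key}.
We first resolve $Z$ by blowing up a curve (Subsection \ref{ss-quintic}), and then arrange simple normal crossings (Subsection \ref{ss-three}).

\subsection{Blowing up an elliptic quintic}\label{ss-quintic}

Fix a closed point $P \in C$ and a nonzero section $s \in H^0(C, \MO_C(P))$.
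The line bundle $H(P)$ has degree five, so it is very ample and $h^0(C, H(P))=5$.
Complete $y_0s, \ldots, y_3s$ to a basis of $H^0(C, H(P))$ by a section $\sigma$, and let $\Gamma$ be the image of the closed immersion
\[
[y_0s:y_1s:y_2s:y_3s:\sigma]:C \to \PP^4.
\]
This morphism sends $P$ to $o$, and both $q_1$ and $q_2$ vanish on its image.
Thus $\Gamma$ is a smooth curve isomorphic to $C$, and $o \in \Gamma \subset Z$.

Let $\nu:\widetilde Z \to Z$ be the blowup at $o$.
It is a $\PP^1$-bundle over $C$.
The open subset $\nu^{-1}(\{w \neq 0\})$ is the total space of $H^{-1}$, and the exceptional curve $C_0 \simeq C$ is its zero section.
Let $\widetilde \Gamma \subset \widetilde Z$ be the proper transform of $\Gamma$.
It is a section of $\widetilde Z \to C$.
Since $\Gamma$ is smooth at $o$, we have $\widetilde\Gamma \cdot C_0=1$.
Hence the two curves meet transversally at a single point, which lies over $P$.

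\begin{lem}\label{l-quintic}
Let $I_{\Gamma} \subset \MO_Z$ be the ideal sheaf of $\Gamma$. Then the following hold.
\begin{enumerate}
\item $I_{\Gamma}\cdot\MO_{\widetilde Z}=\MO_{\widetilde Z}(-C_0-\widetilde\Gamma)$.
\item The induced morphism $j:\widetilde Z \to \Bl_{\Gamma}Z$ is an isomorphism.
\end{enumerate}
\end{lem}

\begin{proof}
Over $Z \setminus \{o\}$, the surface $Z$ is smooth and $\Gamma$ is a Cartier divisor, so both assertions hold there.
It remains to work along $C_0$.

Identify $\{w \neq 0\} \subset \PP^4$ with $\A^4$, so that $o$ is the origin.
As $\Gamma$ is smooth, its ideal in $\A^4$ is generated around $o$ by three functions $f_1, f_2, f_3$ whose linear parts $l_1, l_2, l_3$ are linearly independent.

We first show (1).
The function $\nu^*f_i$ vanishes on $C_0$.
As a section of $\MO_{\widetilde Z}(-C_0)$, it restricts to $l_i$ under the identification $\MO_{\widetilde Z}(-C_0)|_{C_0} \simeq H$.
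Since it vanishes also on $\widetilde\Gamma$, it is a section of $M:=\MO_{\widetilde Z}(-C_0-\widetilde\Gamma)$ on a neighbourhood of $C_0$.
The line bundle
\[
M|_{C_0} \simeq H(-P)
\]
has degree three, so it is very ample and its space of sections has dimension three.
The sections $l_1, l_2, l_3$ are linearly independent on $C$, hence form a basis of this space.
By Nakayama's lemma, $\nu^*f_1, \nu^*f_2, \nu^*f_3$ generate $M$ along $C_0$. Thus (1) holds.

We next show (2).
Over a neighbourhood of $o$, the blowup $\Bl_{\Gamma}Z$ is a closed subscheme of $Z \times \PP^2$, and $j$ is given by $\nu$ and by the three generating sections $\nu^*f_i$ of $M$.
Therefore $j|_{C_0}$ is the closed immersion defined by $|H(-P)|$.
In particular, $j$ is injective.

Let $z \in C_0$ be a closed point.
The fibre of $\widetilde Z \to C$ through $z$ is transversal to $C_0$, and $\nu$ maps it isomorphically onto a line.
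Hence the kernel of $d\nu_z$ is $T_zC_0$.
Since $\nu$ factors through $j$, the kernel of $dj_z$ is contained in $T_zC_0$, and so it is zero.
Thus $j$ is proper, injective, and unramified, hence a closed immersion.
As $\Bl_{\Gamma}Z$ is an integral surface, $j$ is an isomorphism.
\end{proof}

\subsection{Three blowups}\label{ss-three}

\begin{prop}\label{p-key}
Let $W$ be a smooth variety which contains $Z$ as a closed subvariety.
Then there exists a resolution $g:Y \to W$ with the following properties.
\begin{enumerate}
\item $g$ is an isomorphism over $W \setminus Z$.
\item $g^{-1}(Z)_{\red}=E_1+E_2+E_3$ is an snc divisor with three irreducible components.
\item Each $E_i$ admits a surjective morphism onto $C$.
\item If $G \subset W$ is a smooth divisor containing $Z$, then $g^{-1}(G)_{\red}$ is an snc divisor.
\end{enumerate}
\end{prop}

\begin{proof}
The Zariski tangent space of $Z$ at $o$ has dimension four, so $n:=\dim W \geq 4$.
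We construct $g$ as a composite
\[
g:Y \xrightarrow{g_3} W_2 \xrightarrow{g_2} W_1 \xrightarrow{g_1} W
\]
of blowups along smooth centres lying over $Z$. Then (1) is automatic.

\setcounter{step}{0}
\begin{step}\label{s1}
Let $g_1$ be the blowup along $\Gamma$, let $F$ be its exceptional divisor, and let $Z_1$ be the proper transform of $Z$.
Then $Z_1 \simeq \widetilde Z$, $F|_{Z_1}=C_0+\widetilde\Gamma$, and $g_1^{-1}(Z)=F \cup Z_1$ as sets.
\end{step}

\begin{proof}[Proof of Step \ref{s1}]
The proper transform $Z_1$ is $\Bl_{\Gamma}Z$, and the ideal sheaf of $F|_{Z_1}$ is $I_{\Gamma}\cdot\MO_{Z_1}$.
Thus the first two assertions follow from Lemma \ref{l-quintic}.
The last one holds because $\Gamma \subset Z$.
\end{proof}

From now on, we regard $C_0$ and $\widetilde\Gamma$ as smooth curves in $F \cap Z_1$.
The divisor $F$ is tangent to $Z_1$ at the point $C_0 \cap \widetilde\Gamma$, and the second blowup removes this tangency.

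\begin{step}\label{s2}
Let $g_2$ be the blowup along $\widetilde\Gamma$, let $F_2$ be its exceptional divisor, and let $F_1$ and $Z_2$ be the proper transforms of $F$ and $Z_1$, respectively.
Then $F_1+F_2$ is an snc divisor, $Z_2 \simeq \widetilde Z$, and $Z_2$ has simple normal crossings with $F_1+F_2$.
\end{step}

\begin{proof}[Proof of Step \ref{s2}]
The centre is a smooth subvariety of the smooth divisor $F$.
Hence $F_1+F_2$ is snc and $g_2^*F=F_1+F_2$.
Since $\widetilde\Gamma$ is a Cartier divisor on $Z_1$, we have $Z_2 \simeq Z_1$ and $F_2|_{Z_2}=\widetilde\Gamma$.
By Step \ref{s1},
\[
F_1|_{Z_2}=(g_2^*F-F_2)|_{Z_2}=C_0.
\]
Thus, at any closed point $z \in Z_2$, local equations of those $F_i$ which pass through $z$ restrict to a part of a system of local coordinates on $Z_2$.
Together with $n-2$ generators of the ideal of $Z_2$, they form a part of a system of local coordinates on $W_2$.
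This proves Step \ref{s2}.
\end{proof}

\begin{step}\label{s3}
If $g_3$ is the blowup along $Z_2$, then (2), (3), and (4) hold.
\end{step}

\begin{proof}[Proof of Step \ref{s3}]
Let $E_1$ and $E_2$ be the proper transforms of $F_1$ and $F_2$, and let $E_3$ be the exceptional divisor of $g_3$.
The inverse image of $Z$ in $W_2$ is $F_1 \cup F_2 \cup Z_2$, so its inverse image in $Y$ is $E_1 \cup E_2 \cup E_3$.
This is an snc divisor by Step \ref{s2}, which proves (2).
The surjections
\[
E_1 \to F \to \Gamma \simeq C, \qquad
E_2 \to F_2 \to \widetilde\Gamma \simeq C, \qquad
E_3 \to Z_2 \simeq \widetilde Z \to C
\]
give (3).

For (4), let $G_i \subset W_i$ be the proper transform of $G$.
As $\Gamma \subset G$, the divisor $G_1+F$ is snc.
The curve $\widetilde\Gamma$ is a smooth subvariety of the smooth variety $G_1 \cap F$, so $G_2+F_1+F_2$ is snc.
Finally, $Z_2$ lies in the smooth divisor $G_2$.
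Hence, in the proof of Step \ref{s2}, a local equation of $G_2$ can be taken as one of the generators of the ideal of $Z_2$.
Therefore $Z_2$ has simple normal crossings with $G_2+F_1+F_2$, and (4) follows.
\end{proof}

Proposition \ref{p-key} follows from Step \ref{s3}.
\end{proof}

\begin{rem}\label{r-strata}
The proof also describes the strata.
The intersections $E_1 \cap E_3$ and $E_2 \cap E_3$ are $\PP^{n-3}$-bundles over $C_0$ and $\widetilde\Gamma$, respectively.
The intersection $E_1 \cap E_2$ is a $\PP^{n-3}$-bundle over $\widetilde\Gamma$ blown up at one point, and $E_1 \cap E_2 \cap E_3 \simeq \PP^{n-3}$.
Thus the dual complex is a $2$-simplex, and the smallest stratum is the only rationally connected one.
\end{rem}

\section{Proof of the main theorems}\label{s-examples}

In Subsection \ref{ss-ambient}, we construct the smooth varieties $W$ to which Proposition \ref{p-key} is applied.
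Theorem \ref{intro-fib}, Theorem \ref{intro-sing}, and Theorem \ref{intro-dim3} are proved in Subsections \ref{ss-fib}, \ref{ss-sing}, and \ref{ss-dim3}, respectively.

\subsection{Smooth varieties containing the cone}\label{ss-ambient}

Let $m \geq 2$ and let $\mathbf a=(a_1, \ldots, a_m)$ be a sequence of non-negative integers.
Let $p:T(\mathbf a) \to \PP^4$ be the total space of the vector bundle $\bigoplus_{j=1}^m \MO(-a_j)$.
The components of the tautological section are denoted by
\[
u_j \in H^0\bigl(T(\mathbf a), p^*\MO(-a_j)\bigr).
\]
We set
\[
W(\mathbf a):=\{q_1=u_1w^{2+a_1},\ q_2=u_2w^{2+a_2}\} \subset T(\mathbf a).
\]

\begin{lem}\label{l-W}
For $W:=W(\mathbf a)$, the following hold.
\begin{enumerate}
\item The open subset $\{w \neq 0\} \subset W$ is an affine space with coordinates $y_0, \ldots, y_3, u_3, \ldots, u_m$, on which $u_1=q_1$ and $u_2=q_2$. Here we trivialise $\MO(1)$ by $w$.
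\item $W$ is a smooth variety of dimension $m+2$.
\item The closed subscheme $\{u_1=\cdots=u_m=0\}$ of $W$ is isomorphic to $Z$ via $p$.
\item $\MO_W(K_W) \simeq p^*\MO(a_1+\cdots+a_m-1)|_W$.
\end{enumerate}
\end{lem}

\begin{proof}
The assertions (1) and (3) follow from the equations.

A point of $W$ with $w=0$ lies over a point of $C$.
The terms $u_iw^{2+a_i}$ vanish there to order at least two, so the differentials of the two equations are $dq_1$ and $dq_2$, which are linearly independent.
Together with (1), this shows that $W$ is smooth of pure dimension $m+2$.
The subset $W \cap \{w=0\}$ is a vector bundle of rank $m$ over $C$, and so it has dimension $m+1$.
Hence $W$ is irreducible, and (2) holds.

The canonical bundle of $T(\mathbf a)$ is $p^*\MO(-5+\sum a_j)$, and $W$ is cut out by two sections of $p^*\MO(2)$.
Thus (4) follows from adjunction.
\end{proof}

In what follows, we regard $Z$ as a subvariety of $W(\mathbf a)$ by Lemma \ref{l-W}(3).

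\subsection{Rationally connected fibrations}\label{ss-fib}

\begin{thm}\label{t-fib}
Let $b \geq 2$ and $r \geq 2$ be integers.
Then there exist a smooth projective variety $Y$ of dimension $b+r$, a surjective morphism $f:Y \to \PP^b$ whose general fibres are rational, and a closed point $x \in \PP^b$ such that $f^{-1}(x)_{\red}$ is an snc divisor each of whose irreducible components surjects onto $C$.
\end{thm}

\begin{proof}
After taking the product with $\PP^{r-2}$, it suffices to treat the case $r=2$.
Set $m:=b$ and $W:=W(0, \ldots, 0) \subset \PP^4 \times \A^b$, and let $h:W \to \A^b$ be the projection.
Its fibres are the intersections of two quadrics
\[
\{q_1=u_1w^2,\ q_2=u_2w^2\} \subset \PP^4,
\]
and the fibre over the origin $x$ is $Z$.
By Lemma \ref{l-W}(2) and generic smoothness, a general fibre is a smooth del Pezzo surface of degree four, hence rational.

Let $g:Y^{\circ} \to W$ be as in Proposition \ref{p-key}.
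Then $h \circ g$ has the same general fibres as $h$, and its fibre over $x$ has the required properties.
By Hironaka's theorem, there is a smooth projective compactification $Y$ of $Y^{\circ}$ such that $h \circ g$ extends to a morphism $f:Y \to \PP^b$.
Since $h \circ g$ is proper, we have $f^{-1}(\A^b)=Y^{\circ}$, so the fibres over $\A^b$ are unchanged.
\end{proof}

By taking products, the components can be made arbitrarily far from rationally connected.

\begin{cor}\label{c-product}
For every $k \geq 1$, there exists a surjective morphism of smooth projective varieties with rational general fibres, with source of dimension $4k$, which has a fibre whose support is an snc divisor all of whose components surject onto the abelian variety $C^k$.
\end{cor}

\begin{proof}
Let $f:Y \to \PP^2$ be the morphism constructed above for $b=r=2$, and set $E:=f^{-1}(x)_{\red}$.
We may assume $k \geq 2$.
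The fibre of $Y^k \to (\PP^2)^k$ over $(x, \ldots, x)$ is supported on the union of the varieties $E_{i_1} \times \cdots \times E_{i_k}$.
These are distinct strata of codimension $k$ of the snc divisor $\sum_{j}\mathrm{pr}_j^*E$.
Blow up their proper transforms one after another.
Each centre is a stratum of the reduced total transform of this divisor, which therefore remains snc.
At the end, the fibre is supported on the union of the exceptional divisors, each of which surjects onto some $E_{i_1} \times \cdots \times E_{i_k}$.
\end{proof}

\subsection{Singularities of klt type}\label{ss-sing}

We start with the isolated case, which comes from a small contraction.

\begin{thm}\label{t-isolated}
Let $n \geq 4$.
Then there exist an $n$-dimensional affine variety $X$ of klt type, a closed point $x \in X$, and a resolution $f:Y \to X$ such that
\begin{enumerate}
\item $f$ is an isomorphism over $X \setminus \{x\}$, and
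\item $f^{-1}(x)_{\red}$ is an snc divisor each of whose irreducible components surjects onto $C$.
\end{enumerate}
\end{thm}

\begin{proof}
Set $m:=n-2$, $T:=T(1, \ldots, 1)$, and $W:=W(1, \ldots, 1)$.

\setcounter{step}{0}
\begin{step}\label{i1}
There exist a normal affine variety $X$, a closed point $x \in X$, and a projective morphism $h:W \to X$ such that $h^{-1}(x)_{\red}=Z$ and $h$ is an isomorphism over $X \setminus \{x\}$.
\end{step}

\begin{proof}[Proof of Step \ref{i1}]
The regular functions $u_jy_i$ and $u_jw$ define a projective morphism from $T$ onto the affine variety of $5 \times m$ matrices of rank at most one.
The fibre over the zero matrix is the zero section, and the morphism is an isomorphism elsewhere.
Let $h:W \to X$ be the Stein factorisation of its restriction to $W$.
Since $W$ meets the zero section in the connected variety $Z$, the morphism $h$ has the stated properties.
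\end{proof}

\begin{step}\label{i2}
Set $D_j:=\{u_j=0\} \subset W$.
Then $(W, \sum_{j=1}^m D_j)$ is log canonical in a neighbourhood of $Z$.
\end{step}

\begin{proof}[Proof of Step \ref{i2}]
At a point of $Z \setminus \{o\}$, the scheme $\bigcap_j D_j=Z$ is smooth of codimension $m$.
Hence $\sum D_j$ is snc around this point.

Around $o$, Lemma \ref{l-W}(1) identifies the pair with the product of
\[
\bigl(\A^4, \{q_1q_2=0\}\bigr) \quad\text{and}\quad \bigl(\A^{m-2}, \{u_3 \cdots u_m=0\}\bigr).
\]
The two quadrics in $\PP^3$ are smooth and transversal.
Therefore the blowup along $\{0\} \times \A^{m-2}$ is a log resolution, and its exceptional divisor has discrepancy $3-2-2=-1$.
This proves Step \ref{i2}.
\end{proof}

\begin{step}\label{i3}
After replacing $X$ by an affine open neighbourhood of $x$, the variety $X$ is of klt type.
\end{step}

\begin{proof}[Proof of Step \ref{i3}]
By Step \ref{i2} and the properness of $h$, we may assume that $(W, \sum D_j)$ is log canonical.
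Set
\[
\Delta_W:=\frac{m-1}{m}\sum_{j=1}^m D_j.
\]
As $W$ is smooth and $(m-1)/m<1$, the pair $(W, \Delta_W)$ is klt.
We have $\MO_W(D_j) \simeq p^*\MO(-1)|_W$, and $\MO_W(K_W) \simeq p^*\MO(m-1)|_W$ by Lemma \ref{l-W}(4).
Hence $K_W+\Delta_W \sim_{\Q} 0$.
For $\Delta:=h_*\Delta_W$, it follows that $K_X+\Delta \sim_{\Q} 0$; in particular, this divisor is $\Q$-Cartier.
Since $\dim Z=2 \leq n-2$, the morphism $h$ contracts no divisor.
Thus $K_W+\Delta_W=h^*(K_X+\Delta)$, and $(X, \Delta)$ is klt.
\end{proof}

Let $g:Y \to W$ be as in Proposition \ref{p-key}.
Then $f:=h \circ g$ satisfies (1) and (2).
\end{proof}

The factorial case comes from a crepant divisorial contraction.

\begin{thm}\label{t-factorial}
Let $n \geq 4$.
Consider the affine space $\A^5 \times \A^{n-3}$ with coordinates $y_0, \ldots, y_3, w, t_1, \ldots, t_{n-3}$, let $x$ be its origin, and set
\[
X:=
\begin{cases}
\{q_1=w^3,\ q_2=t_1w^2\} & \text{if } n=4,\\
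\{q_1=t_1w^2,\ q_2=t_2w^2\} & \text{if } n \geq 5.
\end{cases}
\]
Then $X$ is an $n$-dimensional factorial complete intersection with canonical singularities.
Moreover, there exists a resolution $f:Y \to X$ such that
\begin{enumerate}
\item $f$ is an isomorphism over the smooth locus of $X$,
\item $f^{-1}(x)_{\red}$ is an snc divisor each of whose irreducible components surjects onto $C$, and
\item $\Ex(f)$ is an snc divisor if $n \geq 5$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $R$ be the coordinate ring of $X$.

\setcounter{step}{0}
\begin{step}\label{f1}
The ring $R$ is a unique factorisation domain of dimension $n$.
\end{step}

\begin{proof}[Proof of Step \ref{f1}]
We use Nagata's criterion \cite[Theorem 20.2]{Mat86}: a noetherian domain is factorial if it becomes factorial after inverting a prime element.

We first check that $R[1/w]$ is a factorial domain of dimension $n$.
If $n \geq 5$, then we can eliminate $t_1$ and $t_2$, so $R[1/w]$ is a localisation of a polynomial ring.
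If $n=4$, then we eliminate $t_1$ and make a linear change of the variables $y_i$, which gives
\[
R[1/w] \simeq \CC[z_0, z_1, z_2, z_3, w^{\pm 1}]/(z_0z_1+z_2z_3-w^3).
\]
In this domain, $z_0$ is a prime element, and inverting $z_0$ allows us to eliminate $z_1$.
Hence it is factorial.

The ring $R/wR$ is a polynomial ring over $\CC[y_0, \ldots, y_3]/(q_1, q_2)$, so it is a domain of dimension $n-1$.
It follows that $\dim R=n$ and that $X$ is a complete intersection.
By unmixedness, $w$ is a non-zero divisor of $R$.
Thus $R \subset R[1/w]$ is a domain in which $w$ is prime, and Nagata's criterion applies.
\end{proof}

\begin{step}\label{f2}
There exists a crepant resolution $h:W \to X$ which is an isomorphism over the smooth locus of $X$ and satisfies $h^{-1}(x)_{\red}=Z$.
If $n \geq 5$, then $\Ex(h)$ is a smooth divisor.
\end{step}

\begin{proof}[Proof of Step \ref{f2}]
Set $m:=n-2$.
Let $\mathbf a:=(1, 0)$ if $n=4$, and $\mathbf a:=(0, 0, 1, 0, \ldots, 0)$ if $n \geq 5$.
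Let $e$ be the index with $a_e=1$, and set $W:=W(\mathbf a)$.
The functions $u_ey_0, \ldots, u_ey_3, u_ew$, followed by the $u_j$ with $j \neq e$, define a morphism
\[
T(\mathbf a) \to \A^5 \times \A^{n-3},
\]
which is the blowup along $L:=\{0\} \times \A^{n-3}$, with exceptional divisor $\{u_e=0\}$.
The two equations of $X$ pull back to $u_e^2$ times the two equations of $W$.
Hence we obtain a projective birational morphism $h:W \to X$ which is an isomorphism over $X \setminus L$.
In particular, $X \setminus L$ is smooth.
Both equations of $X$ vanish to order two along $L$, so $L$ is exactly the singular locus.

The fibre over $x$ is $\{u_1=\cdots=u_m=0\}=Z$.
All the fibres over $L$ have positive dimension, so $\Ex(h)=W \cap \{u_e=0\}$.
If $n \geq 5$, then this is the variety $W(0, \ldots, 0)$ with $m-1$ entries, which is smooth by Lemma \ref{l-W}(2).

We have $K_X \sim 0$ as $X$ is a complete intersection in an affine space, and $K_W \sim 0$ by Lemma \ref{l-W}(4).
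Thus the exceptional divisor $K_W-h^*K_X$ is principal.
It is zero because $X$ is normal, so $h$ is crepant.
\end{proof}

By Step \ref{f2}, $X$ has canonical singularities.
Let $g:Y \to W$ be as in Proposition \ref{p-key} and set $f:=h \circ g$.
Then (1) and (2) hold, and (3) follows from Proposition \ref{p-key}(4) applied to $G:=\Ex(h)$.
\end{proof}

\subsection{Singularities of dimension at most three}\label{ss-dim3}

\begin{thm}\label{t-dim3}
Let $X$ be a variety of klt type with $\dim X \leq 3$, let $x \in X$ be a closed point, and let $f:Y \to X$ be a resolution such that $E:=f^{-1}(x)_{\red}$ is an snc divisor.
Then $E$ has a rational irreducible component.
\end{thm}

\begin{proof}
By Theorem \ref{t-HM}, $E$ is rationally chain connected.
If $\dim E \leq 1$, then every component is rational.
Assume that $\dim E=2$ and that no component is rational.
By the classification of surfaces, each component $E_i$ satisfies one of the following.
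\begin{enumerate}
\item[(a)] $E_i$ is not uniruled. Then it contains at most countably many rational curves.
\item[(b)] There is a surjective morphism $\alpha_i:E_i \to B_i$ onto a smooth curve of positive genus. Then every rational curve on $E_i$ is a component of a fibre of $\alpha_i$.
\end{enumerate}

Let $S \subset E$ be a closed point or a rational curve.
We claim that at most countably many rational curves on $E$ meet $S$.
It suffices to count those lying on a component $E_i$ of type (b).
Either $S \cap E_i$ is finite, or $S$ is a rational curve on $E_i$.
In both cases $\alpha_i(S \cap E_i)$ is finite, and the curves in question are components of the fibres over this finite set.
This proves the claim.

By induction on the length of a chain, all the chains of rational curves starting at a given point lie in a countable union of curves.
Such a union cannot contain all the closed points of a complex surface.
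This contradicts the rational chain connectedness of $E$.
\end{proof}

\begin{thebibliography}{BCHM10}

\bibitem[BCHM10]{BCHM10}
C.~Birkar, P.~Cascini, C.~D.~Hacon, and J.~M\textsuperscript{c}Kernan,
\emph{Existence of minimal models for varieties of log general type},
J. Amer. Math. Soc. \textbf{23} (2010), 405--468.

\bibitem[BF19]{BF19}
M.~Brown and T.~Foster,
\emph{Rational connectivity and analytic contractibility},
J. Reine Angew. Math. \textbf{747} (2019), 45--62.

\bibitem[Bur26]{Bur26}
A.~Burke,
\emph{The dual complex and RC-invariant functors},
preprint (2026), arXiv:2610.30608.

\bibitem[dFKX17]{dFKX17}
T.~de Fernex, J.~Koll\'ar, and C.~Xu,
\emph{The dual complex of singularities},
Higher dimensional algebraic geometry, Adv. Stud. Pure Math., vol.~74, Math. Soc. Japan, Tokyo, 2017, pp.~103--129.

\bibitem[HM07]{HM07}
C.~D.~Hacon and J.~M\textsuperscript{c}Kernan,
\emph{On Shokurov's rational connectedness conjecture},
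Duke Math. J. \textbf{138} (2007), 119--136.

\bibitem[HX09]{HX09}
A.~Hogadi and C.~Xu,
\emph{Degenerations of rationally connected varieties},
Trans. Amer. Math. Soc. \textbf{361} (2009), 3931--3949.

\bibitem[Kol07]{Kol07}
J.~Koll\'ar,
\emph{A conjecture of Ax and degenerations of Fano varieties},
Israel J. Math. \textbf{162} (2007), 235--251.

\bibitem[KM98]{KM98}
J.~Koll\'ar and S.~Mori,
\emph{Birational geometry of algebraic varieties},
Cambridge Tracts in Mathematics, vol.~134, Cambridge University Press, 1998.

\bibitem[Mat86]{Mat86}
H.~Matsumura,
\emph{Commutative ring theory},
Cambridge Studies in Advanced Mathematics, vol.~8, Cambridge University Press, 1986.

\bibitem[Xu14]{Xu14}
C.~Xu,
\emph{Finiteness of algebraic fundamental groups},
Compos. Math. \textbf{150} (2014), 409--414.

\bibitem[Zha06]{Zha06}
Q.~Zhang,
\emph{Rational connectedness of log $\Q$-Fano varieties},
J. Reine Angew. Math. \textbf{590} (2006), 131--142.

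\end{thebibliography}

\end{document}
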